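\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\m}{\overline{1}}

\title{Universal violation of pentagon inequalities\\ by real and complex states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The 24 rays of Peres and one further basis are shown to form a Kochen-Specker set of 28 rays in which every real four-dimensional vector violates a pentagon inequality. The smallest such sets known previously had 30 rays and were checked numerically. No set of real rays can do the same for complex vectors. However, Kochen-Specker sets of 57 rays in three dimensions and 308 rays in four, built from roots of unity, are shown to yield a violation for every pure state. The least number of pentagon inequalities needed for this in $d$ dimensions is found to be $(5+2\sqrt5)^d$, to within a factor of order $d\ln d$. All the proofs can be checked by hand.
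\end{abstract}

\section{Introduction}

Klyachko et al \cite{Klyachko} showed that five yes-no tests on a qutrit, each compatible with its two neighbors on a pentagon, suffice to set quantum mechanics against noncontextual realism. Their inequality has been extended to longer cycles and to arbitrary graphs \cite{Araujo,CSW}, and its violation has been seen with photons \cite{Lapkiewicz}; see \cite{Budroni} for a review. Unlike the state-independent inequalities based on larger graphs \cite{Cabello2008,YuOh}, a single pentagon inequality is violated by only a small fraction of the states. Badzi\c{a}g et al \cite{Badziag} noticed that pentagons abound in Kochen-Specker (KS) sets, and asked whether the pentagons of such a set in three or four dimensions might, between them, be violated by every vector. We call a set of rays \emph{universal} for a class of states if each of these states violates the inequality of some pentagon in the set.

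Waegell and Aravind \cite{WA} answered the question for real vectors in four dimensions. By a numerical scan over a mesh they found that two KS sets of 30 rays in the 600-cell are universal for such vectors. They observed that the 24 rays of Peres \cite{Peres} are not, and asked for a universal set smaller than theirs. Waegell \cite{Waegell} later reported that the 60 complex rays of the two-qubit Pauli group are not universal either. We know of no earlier set with fewer than 30 rays that is universal for real vectors in four dimensions, and of no explicit KS set shown to be universal for complex vectors.

This paper supplies both. Section~\ref{sec:op} shows that the restriction to real states in \cite{WA} is unavoidable for any set of real rays. Section~\ref{sec:real} gives a KS set of 28 rays that is universal for real vectors. Section~\ref{sec:complex} gives KS sets that are universal for \emph{all} pure states, in both of the dimensions considered in \cite{Badziag}. Section~\ref{sec:dim} finds the exact exponential rate at which the number of pentagons must grow with the dimension.

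\section{\label{sec:op}The pentagon operator}

Let $|\psi_k\rangle$, with $k$ taken modulo 5, be unit vectors in $\mathbb{C}^d$, $d\ge3$, satisfying $\langle\psi_k|\psi_{k+1}\rangle=0$. Their pentagon operator is $\Sigma=\sum_k|\psi_k\rangle\langle\psi_k|$. A noncontextual theory gives each ray the value 0 or 1 and never gives a 1 to two orthogonal rays, so it predicts $\langle\Sigma\rangle\le2$. A KS set \cite{KS} is one that admits no assignment of this kind with a 1 in every complete basis.

If two non-neighboring rays of the five are orthogonal or equal, the five split into an orthogonal triple and an orthogonal pair, and then $\langle\Sigma\rangle\le2$ in every state. Whenever we exhibit a violation, therefore, the rays are distinct and have no orthogonalities beyond the five required.

The eigenvalues $\lambda_1\ge\lambda_2\ge\dots\ge\lambda_d\ge0$ of $\Sigma$ add up to 5 and obey
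\begin{equation}\label{spec}
\lambda_1\le\sqrt5,\qquad \lambda_1+\lambda_2\le4 .
\end{equation}
The first bound is the well known one of Lov\'asz \cite{Lovasz,CSW}. It is attained by the regular pentagon of \cite{Klyachko}, which can be oriented so that $\Sigma\ge\sqrt5\,|u\rangle\langle u|$ for any chosen unit vector $u$, called its axis.

To prove the second, write the Gram matrix of the five vectors as $1+M$. It has the same nonzero eigenvalues as $\Sigma$. Since $M_{kl}=0$ unless $k-l=\pm2$, and the graph of such pairs has no triangle, we have $\mathrm{Tr}\,M=\mathrm{Tr}\,M^3=0$. Let $\mu_1\ge\dots\ge\mu_5\ge-1$ be the eigenvalues of $M$, and suppose that $s=\mu_1+\mu_2>2$. Then $\mu_3+\mu_4+\mu_5=-s<-2$, so these three lie in $[-1,0)$, where $\mu^3\ge\mu$. As $\mu_1^3+\mu_2^3\ge s^3/4$, we get $\mathrm{Tr}\,M^3\ge s^3/4-s>0$, a contradiction. Hence $\lambda_1+\lambda_2=2+s\le4$.

It follows that \emph{no set of real rays, in any dimension, is universal for complex states}. Indeed, if $\Sigma$ is real and $u,v$ are real orthonormal vectors, the state $(u+iv)/\sqrt2$ gives
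\[
\langle\Sigma\rangle=\tfrac12\left(u^T\Sigma u+v^T\Sigma v\right)\le\tfrac12(\lambda_1+\lambda_2)\le2 .
\]
For $d=3$ this is the known fact that spin coherent states violate no real pentagon inequality \cite{Klyachko,Badziag}.

\section{\label{sec:real}Pentagon inequalities based on the Peres rays}

Table~\ref{tab:rays} shows 28 rays. They include the 24 rays of Peres and so form a KS set \cite{Peres}. Our first result is the following.

\begin{quote}
\emph{For every real four-dimensional state, some pentagon among the 28 rays of Table~\ref{tab:rays} has $\langle\Sigma\rangle>2.01$.}
\end{quote}

We show first that the Peres rays alone deal with every real state except the 24 rays themselves, and then that the extra basis deals with these.

\begin{table}[ht]
\centering
\begin{tabular}{|cccc|}
\hline
$1000$ & $0100$ & $0010$ & $0001$\\
$1100$ & $1\m00$ & $0011$ & $001\m$\\
$1010$ & $10\m0$ & $0101$ & $010\m$\\
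$1001$ & $100\m$ & $0110$ & $01\m0$\\
$1111$ & $11\m\m$ & $1\m1\m$ & $1\m\m1$\\
$111\m$ & $11\m1$ & $1\m11$ & $\m111$\\
\hline
$0111$ & $101\m$ & $1\m01$ & $11\m0$\\
\hline
\end{tabular}
\caption{The 28 rays, unnormalized, with $\m$ standing for $-1$. Each row is an orthogonal basis. The first six rows are the Peres rays.}
\label{tab:rays}
\end{table}

Permutations and sign changes of the components preserve the Peres rays, and act transitively on those with a given number of nonzero components. The orthogonal map
\[
(x_1,x_2,x_3,x_4)\mapsto(x_1+x_2,\;x_1-x_2,\;x_3+x_4,\;x_3-x_4)/\sqrt2
\]
also preserves them, and it sends $1000$ to $1100$ and $1010$ to $1111$. All 24 rays are thus equivalent under symmetries of the Peres set. Given a real state $x$, we can use these symmetries to arrange that $1000$ is a Peres ray nearest to it and that, up to a scale factor,
\[
x=(1,x_2,x_3,x_4),\qquad x_2\ge x_3\ge x_4\ge0 .
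\]
Since $1100$ is no nearer to $x$ than $1000$ is, $(1+x_2)^2/2\le1$, or $x_2\le\sqrt2-1<0.42$.

Now take the pentagon $1001,\ 100\m,\ 1111,\ 10\m0,\ 111\m$, which has the same spectrum as the one found in the 18-ray set in \cite{Badziag}. Its operator gives
\begin{align*}
x^T\Sigma x-2|x|^2&=1+x_4^2+\tfrac12(1-x_3)^2+\tfrac12\left[(1+x_2+x_3)^2+x_4^2\right]-2|x|^2\\
&=x_2+x_3(x_2-x_3)-\tfrac32x_2^2-\tfrac12x_4^2\;\ge\;x_2-2x_2^2 .
\end{align*}
As $|x|^2\le1+3x_2^2$, the normalized state has
\begin{equation}\label{peres}
\langle\Sigma\rangle\ge2+\frac{x_2(1-2x_2)}{1+3x_2^2}.
\end{equation}
This exceeds 2 unless $x_2=0$, that is, unless $x$ is a Peres ray. The 24 exceptions noticed in \cite{WA} are therefore the only real ones.

To remove them, consider the three maps that send $x$ to
\[
(-x_2,x_1,-x_4,x_3),\qquad(x_1,x_4,x_2,x_3),\qquad(-x_1,x_2,x_4,x_3).
\]
Each permutes the Peres rays, and each permutes the four rays in the last row of Table~\ref{tab:rays}. The group they generate has three orbits on the Peres rays, made up of the rays with one, two and four nonzero components. Table~\ref{tab:fix} gives a pentagon for one member of each orbit. Every Peres ray thus has $\langle\Sigma\rangle\ge25/12$ for some pentagon among the 28 rays, and universality is proved.

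\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|ccccc|c|c|}
\hline
State & \multicolumn{5}{c|}{Pentagon, in cyclic order} & Probabilities & $\langle\Sigma\rangle$\\
\hline
$1000$ & $11\m0$ & $1\m00$ & $1100$ & $1\m\m1$ & $1010$ & $\frac13,\frac12,\frac12,\frac14,\frac12$ & $25/12$\\
$1100$ & $11\m0$ & $1010$ & $0100$ & $1000$ & $0110$ & $\frac23,\frac14,\frac12,\frac12,\frac14$ & $13/6$\\
$1111$ & $0111$ & $1000$ & $0110$ & $1001$ & $101\m$ & $\frac34,\frac14,\frac12,\frac12,\frac1{12}$ & $25/12$\\
\hline
\end{tabular}
\caption{Pentagons among the 28 rays that are violated by the Peres rays.}
\label{tab:fix}
\end{table}

It remains to obtain the figure 2.01. The concave function $x_2(1-2x_2)-0.01(1+3x_2^2)$ is positive at $x_2=1/60$ and at $x_2=0.42$, so (\ref{peres}) suffices when $x_2\ge1/60$. When $x_2<1/60$, the angle $\theta$ between the state and its nearest Peres ray has $\sin\theta<\sqrt3/60$. The projectors onto these two rays differ by an operator whose nonzero eigenvalues are $\pm\sin\theta$, and $0\le\Sigma\le\sqrt5$. The pentagon that serves for the Peres ray therefore gives $\langle\Sigma\rangle>25/12-\sqrt{15}/60>2.01$ for the state.

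\section{\label{sec:complex}Pentagon inequalities based on roots of unity}

For even $m$, let $R(d,m)$ be the set of rays in $\mathbb{C}^d$ spanned by vectors with at most three nonzero components, each of which is an $m$th root of unity. Then $R(3,6)$ has $3+18+36=57$ rays and $R(4,8)$ has $4+48+256=308$. Our second result is the following.

\begin{quote}
\emph{$R(3,6)$ and $R(4,8)$ are KS sets. For every pure state in $\mathbb{C}^3$ or $\mathbb{C}^4$, some pentagon in the corresponding set has $\langle\Sigma\rangle>2.01$.}
\end{quote}

The KS property of $R(3,6)$ is known. It contains Cabello's KS set of 33 rays \cite{Cabello2025}, and has also been studied by Kernaghan \cite{Kernaghan}. For $R(4,8)$, suppose that an assignment of values exists. One coordinate ray gets a 1, and by symmetry we may take it to be $1000$. The basis $1100,1\m00,0010,0001$ shows that $1100$ or $1\m00$ gets a 1, and similarly for the third and fourth components. After sign changes we may assume that $1100$, $1010$ and $1001$ all get a 1. But the rays in the last row of Table~\ref{tab:rays} are orthogonal to $1000$, $1001$, $1100$ and $1010$ respectively. That basis, which lies in $R(4,8)$, then contains no 1.

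We prove universality by eliminating the phases of the state, which leaves a problem about its moduli. Only replicas of the three pentagons in Table~\ref{tab:XYZ} are needed.

\begin{table}[ht]
\centering
\begin{tabular}{|c|ccccc|}
\hline
Name & \multicolumn{5}{c|}{Pentagon, in cyclic order}\\
\hline
$X$ & $11\m0$ & $1010$ & $0100$ & $1000$ & $0110$\\
$Y$ & $1010$ & $10\m0$ & $1110$ & $1\m00$ & $11\m0$\\
$Z$ & $0111$ & $1000$ & $0110$ & $1001$ & $110\m$\\
\hline
\end{tabular}
\caption{Three pentagons in $R(4,m)$. With the last component dropped, $X$ and $Y$ lie in $R(3,m)$.}
\label{tab:XYZ}
\end{table}

Write $x_j=r_je^{i\theta_j}$, with $r_4=0$ if $d=3$. Since our sets are invariant under permutations of the components, we may assume that $1=r_1\ge r_2\ge r_3\ge r_4\ge0$. Define
\begin{align*}
X_c&=-r_1^2-r_2^2-4r_3^2-12r_4^2+c\,(4r_1r_2+2r_1r_3+2r_2r_3),\\
Y_c&=r_1^2-5r_2^2-2r_3^2-12r_4^2+2c\,r_1r_2,\\
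Z_c&=-r_1^2-5r_2^2-7r_3^2-5r_4^2+c\,(4r_1r_2+10r_2r_3+4r_3r_4+2r_1r_4).
\end{align*}
Adding up the five projectors shows that, for each pentagon $Q=X,Y,Z$, the quantity $6(\langle x|\Sigma|x\rangle-2|x|^2)$ is obtained from $Q_c$ on replacing $c\,r_jr_k$ by $r_jr_k\cos(\theta_j-\theta_k)$. Note that all the cross terms have positive coefficients.

We claim that, whatever the phases, some replica of $Q$ in $R(d,m)$ satisfies
\begin{equation}\label{round}
6\left(\langle x|\Sigma|x\rangle-2|x|^2\right)\ge Q_c(r),\qquad c=\cos(\pi/m).
\end{equation}
The device is to round all the phases after a common random shift, as is done in complex semidefinite programming \cite{GW}. Put $T=2\pi/m$, choose $\phi$ uniformly in $[0,T)$, and write $e^{i(\theta_j+\phi)}=\zeta_je^{i\delta_j}$, where $\zeta_j^m=1$ and $0\le\delta_j<T$. The unitary $\mathrm{diag}(\zeta_j)$ carries $Q$ into another pentagon of $R(d,m)$. The value of this replica in the state $x$ is the value of $Q$ in the state with components $r_je^{i\delta_j}$.

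Fix $j,k$, and let $t\in[0,T)$ be $\theta_j-\theta_k$ reduced modulo $T$. As $\delta_k$ is uniformly distributed, $\delta_j-\delta_k$ equals $t$ with probability $1-t/T$ and $t-T$ with probability $t/T$. Its mean square is therefore $t(T-t)\le T^2/4$. The function $\cos\sqrt y$ is convex and decreasing for $0\le y\le\pi^2$, so by Jensen's inequality the mean of $\cos(\delta_j-\delta_k)$ is at least $\cos(T/2)=c$. This holds for all pairs at once. The average over $\phi$ of the left side of (\ref{round}) is thus at least $Q_c(r)$, and some $\phi$ gives the replica required.

It is now enough to show that, for every $r$, one of the three forms satisfies
\begin{equation}\label{goal}
Q_c(r)>0.06\,|r|^2 .
\end{equation}
With $r_1=1$, the difference of the two sides is a concave function of $(r_2,r_3,r_4)$, because its Hessian has a negative diagonal and is diagonally dominant for $0\le c\le1$. So (\ref{goal}) holds throughout a convex polyhedron if it holds at the vertices.

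The allowed values of $r$ fill the tetrahedron $OABC$, whose vertices are listed in Table~\ref{tab:vert} along with the other points we need. Let $K=(1,\frac12,\frac12,\frac12)$. The plane $r_2=\frac12$ cuts $OABC$ into the tetrahedron $ODEK$ and the prism $DEKABC$. We cut each of these once more.

\begin{itemize}
\item The plane $r_3+3r_4=\frac32-2r_2$ passes through $E$ and separates $K$ from $O$ and $D$. It meets $OK$ at $F$ and $DK$ at $G$.
\item The plane $r_3+3r_4=2r_2-\frac12$ passes through $E$ and separates $K$ and $C$ from $D$, $A$ and $B$. It meets $DK$ at $G$, $AC$ at $H$ and $BC$ at $I$.
\end{itemize}

The four pieces are the convex hulls of $ODEFG$, $ABDEGHI$, $EFGK$ and $CEGHIK$. Since $K$ lies on the segment $FC$, the last two are contained in the convex hull of $CEFGHI$. We use $Y$ on $ODEFG$, $X$ on $ABDEGHI$ and $Z$ on $CEFGHI$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c||c|c|c|}
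\hline
Point & $r$ & $0.06|r|^2$ & $Y_c$ & $X_c$ & $Z_c$\\
\hline
$O$ & $(1,0,0,0)$ & 0.06 & $1$ & & \\
$A$ & $(1,1,0,0)$ & 0.12 & & $4c-2$ & \\
$B$ & $(1,1,1,0)$ & 0.18 & & $8c-6$ & \\
$D$ & $(2,1,0,0)$ & 0.30 & $4c-1$ & $8c-5$ & \\
$E$ & $(2,1,1,0)$ & 0.36 & $4c-3$ & $14c-9$ & $18c-16$\\
\hline
$C$ & $(1,1,1,1)$ & 0.24 & & & $20c-18$\\
$F$ & $(4,1,1,1)$ & 1.14 & $8c-3$ & & $38c-33$\\
$G$ & $(8,4,1,1)$ & 4.92 & $64c-30$ & $152c-96$ & $188c-156$\\
$H$ & $(8,8,3,3)$ & 8.76 & & $352c-272$ & $580c-492$\\
$I$ & $(6,6,6,1)$ & 6.54 & & $288c-228$ & $540c-473$\\
\hline
\end{tabular}
\caption{The three forms at the vertices of their polyhedra. Since (\ref{goal}) is homogeneous, each point has been rescaled to have integer components.}
\label{tab:vert}
\end{table}

For $d=4$ we have $c=\cos(\pi/8)>0.92$. Every entry in the last three columns of Table~\ref{tab:vert} increases with $c$ or is constant, and at $c=0.92$ it already exceeds the entry in the third column. For $d=3$ we need only the face $OAB$, which is the union of the triangle $ODE$ and the quadrilateral $DABE$. Here $c=\cos(\pi/6)>0.86$, and the entries for $Y_c$ and $X_c$ in the first five rows exceed the third column at $c=0.86$. This establishes (\ref{goal}) in both cases and completes the proof.

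For a real state, sign changes remove the phases exactly, so one can take $m=2$ and $c=1$. The argument then shows that $R(3,2)$, which is the 13-ray set of Yu and Oh \cite{YuOh}, is universal for real qutrit states, although it is not a KS set.

\section{\label{sec:dim}Pentagons in $d$ dimensions}

Every pure state is the axis of a regular pentagon, so compactness shows that finitely many pentagons suffice in any dimension. Their rays can be made into a KS set by adjoining any KS set to them. The real question is how many are needed. Let $N(d)$ be the least number of pentagons in $\mathbb{C}^d$ such that every pure state violates the inequality of at least one, and put $\Lambda=(1-2/\sqrt5)^{-1}=5+2\sqrt5$. Our third result is that, \emph{for all $d\ge3$,}
\begin{equation}\label{count}
(6+2\sqrt5)\,\Lambda^{d-3}\;\le\;N(d)\;\le\;15\,d\ln(7d)\,\Lambda^{d-1}.
\end{equation}
In particular $N(d)^{1/d}\to5+2\sqrt5$.

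For the lower bound, take a pentagon with $\lambda_1>2$, so that $\lambda_2<2$ by (\ref{spec}). The squared moduli of a uniformly random state in the eigenbasis of $\Sigma$ are proportional to independent exponential variables $w_j$ of mean 1. The state gives a violation when $(\lambda_1-2)w_1>\sum_{j\ge2}(2-\lambda_j)w_j$, which happens with probability
\[
V=\prod_{j=2}^d\frac{\lambda_1-2}{\lambda_1-\lambda_j}.
\]
The numbers $\lambda_2,\dots,\lambda_d$ are nonnegative, add up to $5-\lambda_1$, and are at most $4-\lambda_1$. They are therefore majorized by $(4-\lambda_1,1,0,\dots,0)$. Since $-\ln(\lambda_1-t)$ is convex in $t$, Karamata's inequality gives
\[
V\le\frac12\cdot\frac{\lambda_1-2}{\lambda_1-1}\left(1-\frac2{\lambda_1}\right)^{d-3}\le\frac{\Lambda^{3-d}}{6+2\sqrt5},
\]
where the last step uses $\lambda_1\le\sqrt5$. The probabilities $V$ of a universal family must add up to at least 1, and the lower bound follows.

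For the upper bound we adapt the random covering argument of Rogers \cite{Rogers}. Measure the distance between states by $\arccos|\langle x|y\rangle|$, so that a ball of radius $\rho$ contains a fraction $\sin^{2d-2}\rho$ of all states. A regular pentagon is violated by every state at a distance less than $\alpha$ from its axis, where $\sin^2\alpha=1/\Lambda$.

Choose a maximal set of states with mutual distances at least $\alpha/d$. Every state is within $\alpha/d$ of one of them. The open balls of radius $\alpha/(2d)$ about them are disjoint, and $\sin(t\alpha)\ge t\sin\alpha$ for $0\le t\le1$. Their number is therefore at most $(2d\sqrt\Lambda)^{2d-2}<(7d)^{2d-2}$.

Now pick $N$ axes independently at random. Each falls at a distance less than $(1-1/d)\alpha$ from a given chosen state with probability at least
\[
(1-1/d)^{2d-2}\Lambda^{1-d}>e^{-2}\Lambda^{1-d}.
\]
The probability that some chosen state is missed by all the axes is thus less than $(7d)^{2d-2}\exp(-Ne^{-2}\Lambda^{1-d})$. Since $2e^2<15$, this is below 1 when $N$ is the integer part of the right side of (\ref{count}). For some choice of axes, then, every state is at a distance less than $\alpha$ from one of them. This proves (\ref{count}).

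The number $n$ of rays in a universal set must also grow exponentially, however they are shared among the pentagons. If $\langle\Sigma\rangle>2$, some two neighboring rays have a total probability above $4/5$. For a fixed orthogonal pair, this holds for a fraction $5^{2-d}[1+\frac45(d-2)]<d\,5^{2-d}$ of the states. Hence $n^2>2\cdot5^{d-2}/d$.

To summarize, 28 rays give a universal violation for real vectors in four dimensions, while 57 and 308 rays give one for all pure states in three and four dimensions. No extension to all mixed states is possible, since the maximally mixed state has $\langle\Sigma\rangle=5/d<2$. We have not shown that any of the three sets is the smallest of its kind. Nor have we optimized the guaranteed value 2.01, which is below the values 2.059 and 2.020 found numerically in \cite{WA} for the two 30-ray sets.

\end{document}
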